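\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{dref}{Definition}[section]
\newtheorem{theo}[dref]{Theorem}
\newtheorem{prop}[dref]{Proposition}
\newtheorem{cor}[dref]{Corollary}
\numberwithin{equation}{section}

\def\dbar{\overline{\partial}}
\def\C{\mathbb{C}}
\def\cC{\mathcal{C}}

\begin{document}

\title[Discontinuous complex conductivities]{Large $|k|$ estimates and uniqueness for discontinuous complex conductivities in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large $|k|$ analysis of d-bar systems with jumps in \cite{KSS2} is carried over to the Dirac system of a discontinuous complex conductivity, whose potentials are measures. It is shown that the Dirichlet-to-Neumann map of a planar domain determines a complex conductivity which is piecewise $W^{1,p}$, $p>2$, and jumps along an unknown finite network of $C^1$ arcs. Corners and multiple junctions with non-zero angles are allowed. Neither the jumps nor the imaginary part are assumed to be small.
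\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the inverse problem of Calder\'on \cite{Ca80} for the equation
\begin{equation}\label{cond}
\nabla\cdot(\gamma\nabla u)=0
\end{equation}
in a bounded Lipschitz domain $\Omega\subset\C$, where $\gamma$ is a \emph{complex} function of $z=x+iy$ with
\begin{equation}\label{ell}
|\gamma|\le M,\qquad \Re\gamma\ge 1/M
\end{equation}
for some $M$. For $f\in H^{1/2}(\partial\Omega)$, let $u\in H^1(\Omega)$ be the solution with trace $f$. The \emph{Dirichlet-to-Neumann map} is given by
\[
\langle\Lambda_\gamma f,h|_{\partial\Omega}\rangle=\int_\Omega\gamma\nabla u\cdot\nabla h,\qquad h\in H^1(\Omega),
\]
where the dot is bilinear. The question is whether $\Lambda_\gamma$ determines $\gamma$.

Put $g=\frac12\log\gamma$, $\partial=\frac12(\partial_x-i\partial_y)$ and $\dbar=\frac12(\partial_x+i\partial_y)$. For any value of the \emph{spectral parameter} $k\in\C$, equation (\ref{cond}) can be written as the Dirac system
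\begin{equation}\label{dirac}
\begin{cases}
\dbar\phi_1=(\dbar g)\,e^{\overline{kz}-kz}\phi_2,\\
\partial\phi_2=(\partial g)\,e^{kz-\overline{kz}}\phi_1.
\end{cases}
\end{equation}

In \emph{electrical impedance tomography} the currents are alternating. The real part of $\gamma$ is the conductivity of the tissue, and the imaginary part is its permittivity times the frequency. Both jump at the boundaries of the organs, whose positions are not known. Reconstruction algorithms are tested on such examples, see \cite{HHMV}. To our knowledge, however, uniqueness has remained open for piecewise smooth complex $\gamma$. We prove it here.

\subsection{State of the art}
For real $\gamma$, uniqueness was shown in \cite{Na} for $W^{2,p}$, $p>1$, in \cite{BU} for $W^{1,p}$, $p>2$, and in \cite{AP} for $L^\infty$. The proof in \cite{AP} rests on a scalar Beltrami equation and on quasiconformal maps, and this reduction needs $\gamma$ to be real.

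For complex $\gamma$, Francini \cite{Fr} treated $W^{2,\infty}$ coefficients with small imaginary part. The quadratic phases of Bukhgeim \cite{Bu} removed the smallness condition. They determine complex Schr\"odinger potentials in $L^p$ for $p>4/3$ \cite{BTW}, and by recent work for all $p>1$ \cite{CW}, see also \cite{Fe}. This corresponds to $\gamma\in W^{2,p}$. Lakshtanov, Tejero and Vainberg \cite{LTV} proved uniqueness for Lipschitz complex conductivities. In all these results $\gamma$ is continuous.

The results which allow jumps use further information. Kohn and Vogelius \cite{KV} assume that $\gamma$ is real and piecewise analytic, and Isakov \cite{Is} determines an inclusion in a known real background. Beretta and Francini \cite{BF} treat complex $\gamma$ which are constant on the pieces of a known partition. The closest work to ours is that of Pombo \cite{Po}, who considers complex conductivities with a jump along a curve and obtains a reconstruction formula at certain admissible points.

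Our starting point is the work of Klein, Sj\"ostrand and Stoilov \cite{KSS1,KSS2} on systems of the form (\ref{dirac}) whose potential is the characteristic function of a strictly convex domain. They write the system in terms of two oscillatory Cauchy transforms $A$, $B$ and solve it by a Neumann series in $AB$, which is $\mathcal{O}(1/|k|)$ by \cite{KSS2}. They find the contribution of the jump from Stokes' formula, after replacing $e^{kz-\overline{kz}}$ by an almost holomorphic extension of its restriction to the curve. This extension decays on one side of the curve. The side changes at the \emph{poles}, where $\Im(kz)$ is stationary along the curve.

We use both devices for potentials which are one derivative more singular. Then $AB$ does not tend to zero, and the jumps affect $\phi$ at leading order.

\subsection{Main results}
\begin{dref}\label{def}
A \emph{network} is a finite union $\Gamma$ of compact embedded $C^1$ arcs which meet only at their end points, called \emph{vertices}, such that the arcs issuing from a vertex have distinct tangent half lines.

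A function $\gamma$ on $\C$ is \emph{piecewise regular} if it satisfies (\ref{ell}), equals $1$ outside a compact set, and $\gamma-1\in W^{1,p}(\C\setminus\Gamma)$ for some network $\Gamma$ and some $p>2$. A function on $\Omega$ is piecewise regular if its extension by $1$ is.
\end{dref}

Closed $C^1$ curves are included by placing vertices on them, and $\partial\Omega$ may be part of $\Gamma$. Thus the class contains nested inclusions, polygonal partitions and interfaces which reach the boundary, with arbitrary $W^{1,p}$ coefficients satisfying (\ref{ell}) on the pieces.

Let $V$ be the set of vertices and $w(z)=\prod_{a\in V}|z-a|$. We call $\theta\in\C$, $|\theta|=1$, \emph{admissible} if $\Im(\theta t)\ne0$ for every unit tangent $t$ of an arc at a vertex. This says that no vertex is a pole for $k=\theta$, and it excludes finitely many $\theta$. For a pair $U=(u,v)$ of complex functions we put
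\begin{equation}\label{P}
PU=P_\gamma U=\nabla v-\gamma\nabla^\perp u,\qquad \nabla^\perp u=(-\partial_yu,\partial_xu).
\end{equation}
In a disk, $u$ solves (\ref{cond}) if and only if $P(u,v)=0$ for some $v$, called a \emph{conjugate} of $u$. Our first result is a Carleman estimate with no loss in $k$.

\begin{theo}\label{carleman}
Let $\gamma$ be piecewise regular, let $\theta$ be admissible and let $D$ be a disk. There are $N,C>0$ such that
\begin{equation}\label{carl}
\|w^Ne^{-kz}U\|_{L^2}\le C\|e^{-kz}P_\gamma U\|_{L^2}
\end{equation}
for all $k=\tau\theta$, $\tau\ge0$, and all $U\in H^1$ with compact support in $D$.
\end{theo}

From it we deduce the main theorem.

\begin{theo}\label{main}
Let $\gamma_1,\gamma_2$ be piecewise regular complex conductivities on $\Omega$. If $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_1=\gamma_2$ almost everywhere.
\end{theo}

The two networks are unknown, and nothing is assumed about their relative position.

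The proof uses only linear phases, along three lines in the $k$-plane. We write a fundamental solution for $\gamma_2$ with singularity at $z_0$ as a sum of regular solutions of exponential size. Transferring each term to $\gamma_1$ gives a solution for $\gamma_1$ with at most a logarithmic singularity at the same point. This forces the two equations to have the same solutions.

Several ingredients have classical models. Fundamental solutions with exponential weights go back to Faddeev \cite{Fa}, and the summation along rays imitates the Borel transform of an entire function. Green functions were continued analytically in \cite{LU}; see \cite{CJLT} and its references for a recent local continuation method. Points are identified through the values of solutions in \cite{LLS}. The power weights at the vertices follow Kondrat'ev \cite{Ko}, and the convexification of the weight is standard, see \cite{KSU}.

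Section \ref{secAB} contains local estimates for $A$ and $B$ away from the vertices. In section \ref{secV} we study a vertex for large $|k|$ and prove Theorem \ref{carleman}. Theorem \ref{main} is proved in section \ref{secDN}, and section \ref{secC} lists some remaining questions.

\section{Estimates for the operators $A$ and $B$}\label{secAB}

We write $D(a,r)$ for open disks, $D_r=D(0,r)$ and $Q_r=\{r<|z|<2r\}$.

\subsection{Estimates without weights}
If $U\in H^1$ has compact support in a disk of radius $r$, then $\int PU\cdot\nabla^\perp\overline u=-\int\gamma|\nabla u|^2$. By (\ref{ell}), (\ref{P}) and the Poincar\'e inequality,
\begin{equation}\label{energy}
\|U\|_{L^2}+r\|\nabla U\|_{L^2}\le Cr\|PU\|_{L^2}.
\end{equation}
For a cutoff function $\chi$ we have
\begin{equation}\label{comm}
|P(\chi U)-\chi PU|\le C|\nabla\chi|\,|U|.
\end{equation}
Hence every $U\in H^1(D_{2r})$ satisfies
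\begin{equation}\label{hole}
\|U\|_{L^2(D_r)}+r\|\nabla U\|_{L^2(D_r)}\le Cr\|PU\|_{L^2(D_{2r})}+C\|U\|_{L^2(Q_r)},
\end{equation}
and likewise for other centers. These constants depend only on $M$.

We may decrease the exponent $p>2$ in Definition \ref{def}. We take $p\le4$ so close to $2$ that Meyers' theorem \cite{Me} holds:
\begin{equation}\label{meyers}
\text{every solution of (\ref{cond}) in $W^{1,p'}_{\rm loc}$ belongs to $W^{1,p}_{\rm loc}$,}
\end{equation}
where $1/p+1/p'=1$. In particular solutions are H\"older continuous.

The usual proof of (\ref{meyers}) applies to complex $\gamma$. Indeed, locally $U=(u,v)\in W^{1,p'}\subset L^p$, so $\nabla\cdot\gamma\nabla(\chi u)=\nabla\cdot f$ with $|f|=|P(\chi U)|\in L^p\cap L^{p'}$. Thus
\[
\nabla(\chi u)=\nabla\Delta^{-1}\nabla\cdot\big((1-t\gamma)\nabla(\chi u)+tf\big).
\]
For small $t>0$ we have $\|1-t\gamma\|_{L^\infty}<1$, and the right hand side defines a contraction in both $L^p$ and $L^{p'}$ when $p$ is close to $2$.

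\subsection{The Dirac system with jumps}
We take the principal logarithm in $g=\frac12\log\gamma$. From now on $\nabla g$, $\partial g$, $\dbar g$ denote the derivatives on $\C\setminus\Gamma$, which are in $L^p$. On an oriented arc, $f^+$ and $f^-$ are the traces of $f$ from the left and from the right, and $\{f\}=(f^++f^-)/2$.

By Morrey's inequality $J=g^+-g^-$ is continuous on each arc up to its end points; here we use that the angles are non-zero. By (\ref{ell}), $J$ is bounded and $\sup|\Im J|<\pi/2$. Therefore $\cosh J\neq0$, and $\mu=\tanh(J/2)$ satisfies
\begin{equation}\label{mu}
|\mu|^2=\frac{\cosh\Re J-\cos\Im J}{\cosh\Re J+\cos\Im J}\le\mu_0^2,\qquad \mu_0=\mu_0(M)<1.
\end{equation}

Let $U\in H^1$, $PU=(f_1,f_2)$, and let $m$ be holomorphic without zeros near the support of $U$. Put
\begin{equation}\label{phi}
\phi_1=m(e^gu+ie^{-g}v),\quad \phi_2=\overline m(e^gu-ie^{-g}v),\quad \omega=m/\overline m.
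\end{equation}
Then $|\omega|=1$, $|\phi|\asymp|mU|$, and $\phi$ is locally $H^1$ up to each side of an arc. Differentiation gives
\begin{equation}\label{sys}
\dbar\phi_1=\omega(\dbar g)\phi_2+F_1,\qquad
\partial\phi_2=\overline\omega(\partial g)\phi_1+F_2\qquad\text{in }\C\setminus\Gamma,
\end{equation}
where $F_1=\frac i2me^{-g}(f_1+if_2)$ and $F_2=-\frac i2\overline me^{-g}(f_1-if_2)$. So $|F|\asymp|mPU|$. For $m=e^{-kz}$ and $PU=0$ this is (\ref{dirac}).

Since $u$ and $v$ do not jump,
\begin{equation}\label{jump}
\phi^{\pm}=\begin{pmatrix}\cosh J&\pm\omega\sinh J\\ \pm\overline\omega\sinh J&\cosh J\end{pmatrix}\phi^{\mp}\qquad\text{on }\Gamma,
\end{equation}
or equivalently
\begin{equation}\label{jump2}
\phi_1^+-\phi_1^-=2\mu\omega\{\phi_2\},\qquad \phi_2^+-\phi_2^-=2\mu\overline\omega\{\phi_1\}.
\end{equation}

\subsection{The Neumann series}
Let $\Sigma=\{x+ih(x);\,x\in\mathbb R\}$ with $\|h'\|_{L^\infty}\le\varepsilon$, where $\varepsilon$ is small. With $L(d\zeta)$ the Lebesgue measure, put
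\[
\cC f(z)=\frac1\pi\int\frac{f(\zeta)}{z-\zeta}L(d\zeta),\qquad
\cC_\Sigma f(z)=\frac1{\pi i}\int_\Sigma\frac{f(\zeta)}{\zeta-z}\,d\zeta.
\]
We use Calder\'on's theorem \cite{Ca77}, see also \cite{CMM}, in the following standard form. For $f\in L^2(\Sigma)$, the function $\cC_\Sigma f$ has the non-tangential limits $\pm f+Sf$, where $S$ is the principal value integral, and
\begin{equation}\label{cald}
\begin{split}
\|Sf\|_{L^2(\Sigma)}&\le(1+C\varepsilon)\|f\|_{L^2(\Sigma)},\\
\sup_{t\in\mathbb R\setminus\{0\}}\|\cC_\Sigma f\|_{L^2(\Sigma+it)}&\le C\|f\|_{L^2(\Sigma)}.
\end{split}
\end{equation}
In the variable $x$, the operator $S$ differs by $\mathcal O(\varepsilon)$ in norm from the unitary operator obtained for $h=0$, which accounts for the first constant. We also have
\begin{equation}\label{hls}
\begin{split}
\|\cC f\|_{L^4}+\sup_{t\in\mathbb R}\|\cC f\|_{L^2(\Sigma+it)}&\le C\|f\|_{L^{4/3}},\\
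\|\cC_\Sigma f\|_{L^4}&\le C\|f\|_{L^2(\Sigma)}.
\end{split}
\end{equation}
The first line follows from the Hardy--Littlewood--Sobolev inequality, the boundedness of $\nabla\cC$ on $L^{4/3}$, and the inequality $\int_{\Sigma+it}|G|^2ds\le C\|G\|_{L^4}\|\nabla G\|_{L^{4/3}}$. The second line follows by transposition.

We call a disk $D$ \emph{good} if it contains no vertex, if $\|\nabla g\|_{L^2(D)}\le\varepsilon$, and if after a rotation $\Gamma\cap D=\Sigma\cap D$ with $\Sigma$ as above. The intersection may be empty. These conditions are invariant under dilations. Every point outside $V$ is the center of a good disk, and disks contained in good disks are good.

\begin{prop}\label{local}
There are $\varepsilon,C>0$, depending only on $M$, with the following property. Let $U\in H^1$ have compact support in a good disk of radius $r$, and let $m$ be holomorphic without zeros near $\operatorname{supp}U$. Then
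\begin{equation}\label{loc1}
\|\phi\|_{L^4}+\|\phi^\pm\|_{L^2(\Sigma)}+\sup_{t\neq0}\|\phi\|_{L^2(\Sigma+it)}\le C\|mPU\|_{L^{4/3}},
\end{equation}
and in particular
\begin{equation}\label{loc2}
\|mU\|_{L^2}\le Cr\|mPU\|_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
Write $\overline{\cC}f=\overline{\cC\overline f}$, and similarly for $\cC_\Sigma$. Since $\phi$ has compact support, (\ref{sys}) and (\ref{jump2}) give
\begin{equation}\label{inteq}
\phi_1=A\phi_2+\cC F_1,\qquad \phi_2=B\phi_1+\overline{\cC}F_2,
\end{equation}
where
\[
Af=\cC(\omega(\dbar g)f)+\cC_\Sigma(\mu\omega\{f\}),\qquad
Bf=\overline{\cC}(\overline\omega(\partial g)f)+\overline{\cC}_\Sigma(\mu\overline\omega\{f\}).
\]
Consider the norm $\|f\|_*=\|\{f\}\|_{L^2(\Sigma)}+\varepsilon^{1/2}\|f\|_{L^4}$, which is finite for $\phi_1$ and $\phi_2$. For $f$ supported in the disk we have $\|f\nabla g\|_{L^{4/3}}\le\varepsilon\|f\|_{L^4}$. Hence (\ref{mu}), (\ref{cald}) and (\ref{hls}) give
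\[
\|Af\|_*,\ \|Bf\|_*\le(\mu_0+C\varepsilon^{1/2})\|f\|_*.
\]
We fix $\varepsilon$ so that this factor is less than $1$. Then (\ref{inteq}) and (\ref{hls}) imply $\|\phi_1\|_*+\|\phi_2\|_*\le C\|F\|_{L^{4/3}}$. Inserting this in (\ref{inteq}) and using (\ref{cald}), (\ref{hls}) again, we get (\ref{loc1}). H\"older's inequality gives (\ref{loc2}).
\end{proof}

Only the modulus of $\omega$ was used, so the constants do not depend on $m$. We note two consequences.

\begin{cor}\label{ucp}
Let $u\in H^1_{\rm loc}(O)$ solve (\ref{cond}) in a connected open set $O$. If $u$ is constant on some disk, then it is constant in $O$.
\end{cor}

\begin{proof}
Let $Z$ be the largest open subset of $O$ on which $\nabla u=0$, and let $b\in O\setminus V$ be in its closure. Choose a good disk $D(b,4r)\Subset O$ and a point $a\in Z\cap D(b,r)$. Take a conjugate $v$ in this disk, and subtract constants so that $U=(u,v)$ vanishes near $a$.

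Let $\chi\in C_0^\infty(D(a,3r))$ equal $1$ on $D(a,2r)$. Applying (\ref{loc2}) to $\chi U$ with $m=(z-a)^{-n}$, we get $\|U\|_{L^2(D(a,r))}\le C2^{-n}$ for all $n$. So $b\in Z$. Since $O\setminus V$ is connected, the claim follows.
\end{proof}

\begin{cor}\label{sup}
Let $z_0\notin\Gamma$ and let $r>0$ be small enough. There is $C$ such that for all $k\in\C$ and all continuous $U\in H^1(D(z_0,3r))$,
\[
\sup_{D(z_0,r)}|e^{-kz}U|\le C\|e^{-kz}U\|_{L^2(D(z_0,3r))}+C\|e^{-kz}PU\|_{L^p(D(z_0,3r))}.
\]
\end{cor}

\begin{proof}
We may assume that $D(z_0,3r)$ is good and disjoint from $\Gamma$. Let $Y$ be the sum of the two norms on the right. By (\ref{loc1}) and (\ref{comm}), $\|e^{-kz}U\|_{L^4(D(z_0,2r))}\le CY$.

Let $\chi\in C_0^\infty(D(z_0,2r))$ equal $1$ on $D(z_0,r)$, and let $\phi$, $F$ correspond to $\chi U$ and $m=e^{-kz}$. Since $p\le4$, we have $\|F\|_{L^p}\le CY$. By (\ref{inteq}) and H\"older's inequality,
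\[
\|\phi\|_{L^\infty}\le C_p\,r^{1-2/p}\big(\|\nabla g\|_{L^p}\|\phi\|_{L^\infty}+\|F\|_{L^p}\big).
\]
For small $r$ the first term on the right can be absorbed.
\end{proof}

\section{Large $|k|$ behavior near a vertex}\label{secV}

At a vertex the norm of the Cauchy integral need not be close to $1$, however small the disk, and the preceding argument fails for large jumps. We now use the oscillation of $\omega$.

\subsection{Example: A straight interface}
Let $\gamma$ be constant on each side of the real axis, let $m=e^{-kz}$ and $\Im k>0$. A solution of (\ref{sys}), (\ref{jump}) with $F=0$ is
\[
\phi=(1,0)\ \text{ for }y>0,\qquad
\phi=\big(\cosh J,\,-e^{(k-\overline k)\overline z}\sinh J\big)\ \text{ for }y<0.
\]
As $\Im k\to+\infty$, the second component tends to zero off the axis, while the first keeps a scalar jump. We shall see that the system decouples in the same way along all arcs at a vertex. This resembles the reduction of an oscillatory Riemann--Hilbert problem to a diagonal one in \cite{DZ}.

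\subsection{The region $|z|\gg1/|k|$}
Place the vertex at $0$. Let $\Gamma_1,\dots,\Gamma_L$ be the arcs issuing from it, oriented outwards. Let $t_l$ be the unit tangent of $\Gamma_l$ at $0$, and let $J_l$ be the limit of $J$ at $0$ along $\Gamma_l$. Fix an admissible $\theta$, and a closed sector $\mathcal S$ containing $\theta$ in its interior on which $|\Im(kt_l)|\ge c|k|$ for all $l$, with $c>0$ and with the sign of $\Im(kt_l)$ constant. Put
\begin{equation}\label{beta}
c_l=(\cosh J_l)^{-\operatorname{sgn}\Im(\theta t_l)},\qquad c_1\cdots c_L=e^{-2\pi i\beta},
\end{equation}
and fix $\alpha\in\,]0,1[$ such that
\begin{equation}\label{alpha}
\alpha+\Re\beta\notin\mathbb Z,\qquad \alpha-\Re\beta\notin\mathbb Z.
\end{equation}
We use the norms $[f]_s=\sup_{\rho>0}\rho^s\|f\|_{L^2(Q_\rho)}$.

\begin{prop}\label{annulus}
There are $T,C_0\ge1$ with the following property. For every $n\in\mathbb N$ there is $\rho_n>0$ such that
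\begin{equation}\label{ann}
[mU]_{\alpha-1}\le C_0[mPU]_\alpha,\qquad m=z^ne^{-kz},
\end{equation}
for all $k\in\mathcal S\setminus\{0\}$ and all $U\in H^1$ supported in $\{T/|k|\le|z|\le\rho_n\}$.
\end{prop}

It will be essential that $T$ and $C_0$ do not depend on $n$.

\begin{proof}
Suppose not. Then for $T=C_0=j$ there is an $n_j$ for which no choice of $\rho_{n_j}$ works. Choose $R_j\le1/j$ so small that
\begin{equation}\label{arg}
|(z/\overline z)^{n_j}-t_l^{2n_j}|\le1/j\qquad\text{for }z\in\Gamma_l,\ 0<|z|\le R_j,
\end{equation}
for all $l$. We find $k_j\in\mathcal S$, and $U_j$ supported in $\{j/|k_j|\le|z|\le R_j\}$, such that with $m_j=z^{n_j}e^{-k_jz}$,
\[
[m_jU_j]_{\alpha-1}=1,\qquad [m_jPU_j]_\alpha\le1/j.
\]
Choose $r_j$ with $r_j^{\alpha-1}\|m_jU_j\|_{L^2(Q_{r_j})}\ge1/2$. Then $r_j\le R_j$, and $\kappa_j=r_jk_j\in\mathcal S$ satisfies $|\kappa_j|\ge j/2$.

\medskip\noindent\emph{Step 1: Rescaling.}
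Let $\phi^j$, $F^j$, $\omega_j$ be the functions in (\ref{phi}), (\ref{sys}) for the conductivity $\gamma(r_jz)$, the pair $r_j^{n_j+\alpha}U_j(r_jz)$ and the multiplier $z^{n_j}e^{-\kappa_jz}$. For all $\rho>0$,
\begin{equation}\label{bounds}
\|\phi^j\|_{L^2(Q_\rho)}\le C\rho^{1-\alpha},\quad
\|\phi^j\|_{L^2(Q_1)}\ge\frac1C,\quad
\|F^j\|_{L^2(Q_\rho)}\le\frac Cj\rho^{-\alpha}.
\end{equation}
On compact sets, the rescaled arcs converge in $C^1$ to the distinct rays $t_l\mathbb R_+$, the rescaled jumps converge uniformly to $J_l$, and the gradient of $g(r_jz)$ tends to $0$ in $L^2$. So every point of $\C\setminus\{0\}$ is the center of a fixed disk which is good for all large $j$.

We apply (\ref{loc1}) with a cutoff and use (\ref{comm}), (\ref{bounds}). This shows that, locally in $\C\setminus\{0\}$, the sequence $\phi^j$ is bounded in $L^4$, and that its traces on the rescaled arcs and on their translates are bounded in $L^2$. By (\ref{sys}), the derivatives taken off the arcs satisfy
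\begin{equation}\label{tozero}
\dbar\phi^j_1\to0,\quad\partial\phi^j_2\to0\qquad\text{in }L^{4/3}_{\rm loc}(\C\setminus\{0\}).
\end{equation}

Hence $\phi^j$ is locally bounded in $W^{1,4/3}$ off the rays. By Rellich's theorem and the $L^4$ bound, a subsequence converges in $L^2_{\rm loc}(\C\setminus\{0\})$. The limit $\phi$ is not zero, it satisfies the first estimate in (\ref{bounds}), and $\phi_1$, $\overline{\phi_2}$ are holomorphic off the rays.

\medskip\noindent\emph{Step 2: The jumps of the limit.}
We work in a small disk centered on one of the rays and drop the index $j$ from $\kappa_j$. After a rotation, which replaces $\kappa$ by $\kappa t_l$, the ray is $\mathbb R_+$. The rescaled arc is then $\Sigma_j=\{y=h_j(x)\}$ with $h_j\to0$ in $C^1$. Assume first that $\Im\kappa\ge c|\kappa|$.

Following \cite{KSS2}, we replace the exponential by an approximately antiholomorphic extension of its restriction to the curve. With $d=y-h_j(x)$, let
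\[
E=e^{\overline{\kappa z}-\kappa z}e^{2i\kappa d}.
\]
Since $\partial d=-(h_j'+i)/2$,
\begin{equation}\label{ext}
\partial E=-i\kappa h_j'E,\qquad |E|=e^{-2d\Im\kappa}.
\end{equation}
Let $\chi$ be a test function in the disk. Stokes' formula in $\{d>0\}$ gives
\[
\int_{\Sigma_j}\chi\,e^{\overline{\kappa z}-\kappa z}\phi_2^{j,+}\,d\overline z
=-2i\int_{d>0}\partial(\chi E\phi^j_2)\,L(dz).
\]
By (\ref{ext}) and the bound for $\phi^j$ on the curves $\Sigma_j+it$, the modulus of the right hand side is at most
\[
C\big(1+|\kappa|\,\|h_j'\|_{L^\infty}\big)\int_0^\infty e^{-2c|\kappa|t}dt+C\|\chi\partial\phi^j_2\|_{L^1(d>0)}.
\]
This tends to zero by (\ref{tozero}). The same argument applies to $\overline E\phi_1^j$, with $\dbar$ in place of $\partial$.

By (\ref{arg}), on the part of $\Sigma_j$ in the support of $\phi^j$ the function $\omega_j$ equals $e^{\overline{\kappa z}-\kappa z}$ times a constant of modulus one, up to an error $1/j$. The traces are bounded in $L^2$, and both $dz$ and $d\overline z$ are $(1+o(1))ds$. Therefore
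\[
\int_{\Sigma_j}\chi\,\omega_j\phi_2^{j,+}ds\to0,\qquad
\int_{\Sigma_j}\chi\,\overline\omega_j\phi_1^{j,+}ds\to0,
\]
and (\ref{jump}) with the lower signs yields
\[
\int_{\Sigma_j}\chi\,\big(\phi^{j,-}-\phi^{j,+}\cosh J_l\big)\,ds\to0.
\]
Let $\widetilde\phi^j$ equal $\phi^j$ below $\Sigma_j$ and $c_l^{-1}\phi^j$ above it. The last relation and (\ref{tozero}) show that $\dbar\widetilde\phi_1^j$ and $\partial\widetilde\phi_2^j$ tend to $0$ as distributions in the whole disk.

If $\Im\kappa\le-c|\kappa|$, we use Stokes' formula in $\{d<0\}$ and the upper signs in (\ref{jump}). By (\ref{beta}) the conclusion is the same. Thus $\phi_1$ continues holomorphically across the ray in the counterclockwise direction, $\phi_2$ continues antiholomorphically, and the continuation is $c_l^{-1}\phi$.

\medskip\noindent\emph{Step 3: The limit vanishes.}
After a full turn around $0$, the continuation of $\phi_1$ is multiplied by $e^{2\pi i\beta}$. So it has the form $z^\beta f(z)$ with $f=\sum_{s\in\mathbb Z}f_sz^s$ holomorphic in $\C\setminus\{0\}$, and $|\phi_1|\asymp|z|^{\Re\beta}|f|$. By (\ref{bounds}),
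\[
|f_s|\,\rho^{s+\Re\beta+\alpha}\le C_s\qquad\text{for all }\rho>0.
\]
The exponent is not zero by (\ref{alpha}), so $f=0$. The same argument applies to $\overline{\phi_2}$ with $-\overline\beta$ in place of $\beta$. Hence $\phi=0$, a contradiction.
\end{proof}

\subsection{A full neighborhood of the vertex}
For $|z|\lesssim T/|k|$ we can use (\ref{hole}) at the cost of a factor $e^{CT}$. We compensate for it by taking $n$ large.

\begin{prop}\label{vertex}
There are $\nu,\rho,\tau_0,C>0$ such that
\begin{equation}\label{ver}
\|(|z|+|k|^{-1})^\nu e^{-kz}U\|_{L^2}\le C\|(|z|+|k|^{-1})^\nu e^{-kz}PU\|_{L^2}
\end{equation}
for all $k\in\mathcal S$ with $|k|\ge\tau_0$ and all $U\in H^1$ supported in $D_\rho$.
\end{prop}

\begin{proof}
Let $n$ be an integer to be chosen, $m=z^ne^{-kz}$, $\nu=n+\alpha$, $\rho=\rho_n$ and $\delta=T/|k|<\rho/8$. Let $\eta$ vanish on $D_\delta$ and equal $1$ outside $D_{2\delta}$, with $0\le\eta\le1$ and $|\nabla\eta|\le C/\delta$. Put
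\[
X=[m\eta U]_{\alpha-1},\quad
Y=\|(|z|+\delta)^\nu e^{-kz}PU\|_{L^2},\quad
Z=\delta^{\nu-1}\|U\|_{L^2(D_{2\delta})}.
\]
These are finite. On $Q_\delta$ we have $|m|\le(2\delta)^ne^{2T}$, so (\ref{ann}) and (\ref{comm}) give
\[
X\le CY+C2^ne^{2T}Z.
\]
On $D_{8\delta}$ we have $|e^{-kz}|\ge e^{-8T}$, and on $Q_{4\delta}$ we have $|z|^n\ge(4\delta)^n$. So (\ref{hole}) with $r=4\delta$ gives
\[
Z\le Ce^{8T}(Y+4^{-n}X).
\]
Neither $C$ nor $T$ depends on $n$. We fix $n$ with $C^2e^{10T}2^{-n}\le1/2$ and obtain $X+Z\le C'Y$. Summation over $D_{2\delta}$ and the annuli $Q_{2^s\delta}$ yields
\[
\|(|z|+\delta)^\nu e^{-kz}U\|_{L^2}\le C'\Big(\delta Z+X\sum_{s\ge1,\ 2^s\delta\le\rho}2^s\delta\Big)\le C''Y.
\]
Since $T$ is fixed, this is (\ref{ver}).
\end{proof}

\subsection{The global estimate}
We can now prove Theorem \ref{carleman}. Let $\nu_a$ be the exponent of Proposition \ref{vertex} at $a\in V$, let $\mathcal S$ be the intersection of the corresponding sectors, and put
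\[
W_\tau(z)=\prod_{a\in V}(|z-a|+1/\tau)^{\nu_a},\qquad\tau\ge1.
\]
On compact subsets of $\C\setminus V$ we have $W_\tau\asymp1$. Cover a compact neighborhood of $\overline D$ by finitely many disks in which (\ref{loc2}) or (\ref{ver}) applies. We obtain $r,C_1>0$ such that
\begin{equation}\label{patch}
\|W_\tau e^{-kz}U\|_{L^2}\le C_1\|W_\tau e^{-kz}PU\|_{L^2}
\end{equation}
whenever $\tau$ is large, $k\in\mathcal S$, $\tau/2\le|k|\le2\tau$, and $U$ is supported in $D\cap D(b,3r)$ for some $b$.

Let $\lambda>0$ and $\widetilde W=W_\tau e^{\lambda|z|^2}|e^{-\tau\theta z}|$. For every $b$,
\[
\widetilde W=e^{-\lambda|b|^2}e^{\lambda|z-b|^2}W_\tau|e^{-k_bz}|,\qquad k_b=\tau\theta-2\lambda\overline b.
\]
If $\tau\ge\tau_1(\lambda)$, then (\ref{patch}) holds for $k=k_b$ whenever $D(b,r)$ meets $D$.

Let $U$ have compact support in $D$. We apply (\ref{patch}) to $\chi(\cdot-b)U$, where $\chi\in C_0^\infty(D_{3r})$ equals $1$ on $D_{2r}$. This gives
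\[
\|\widetilde WU\|_{L^2(D(b,r))}\le C_2e^{\lambda r^2}\|\widetilde WPU\|_{L^2(D(b,3r))}+C_2e^{-3\lambda r^2}\|\widetilde WU\|_{L^2(D(b,3r))}
\]
for all $b\in\C$, with $C_2$ independent of $\lambda$, $\tau$ and $b$. Taking the $L^2$ norm in $b$, we get
\[
\|\widetilde WU\|_{L^2}\le3C_2e^{\lambda r^2}\|\widetilde WPU\|_{L^2}+3C_2e^{-3\lambda r^2}\|\widetilde WU\|_{L^2}.
\]

We fix $\lambda$ so large that the last term can be absorbed. On $D$ we have $e^{\lambda|z|^2}\asymp1$ and $w^N\le CW_\tau\le C'$ for $N\ge\max\nu_a$. This proves (\ref{carl}) for $\tau\ge\tau_1$. For $0\le\tau\le\tau_1$ it follows from (\ref{energy}). Theorem \ref{carleman} is proved.

\section{Back to the Dirichlet-to-Neumann map}\label{secDN}

Let $\gamma_1,\gamma_2$ be as in Theorem \ref{main}, extended by $1$. From now on $\Gamma$ denotes the union of their networks. After a dilation we have $\overline\Omega\cup\Gamma\subset D_1$. We put $D=D_7$ and $\mathcal R=\{2<|z|<3\}$. By a \emph{$\gamma$-solution} we mean a solution of (\ref{cond}) in $H^1_{\rm loc}$.

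The hypothesis $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$ is used only through the following property.
\begin{itemize}
\item[(T)] For every $\gamma_2$-solution $h$ in $D$ there is a $\gamma_1$-solution $\widetilde h$ in $D$ with $\widetilde h=h$ for $|z|>1$.
\end{itemize}
To see this, replace $h$ in $\Omega$ by the $\gamma_1$-solution with the same trace $f$. For $\xi\in C_0^\infty(D)$ we then have
\[
\int\gamma_1\nabla\widetilde h\cdot\nabla\xi-\int\gamma_2\nabla h\cdot\nabla\xi=\langle(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})f,\xi|_{\partial\Omega}\rangle=0.
\]

Choose a set $\Theta=\{\theta_0,\,e^{2\pi i/3}\theta_0,\,e^{4\pi i/3}\theta_0\}$ of three directions which are admissible for both conductivities. Their negatives are then admissible too. Fix $z_0\in D_1\setminus\Gamma$, and for $\theta\in\Theta$ put
\[
\varphi_\theta(z)=\Re\big(\theta(z-z_0)\big).
\]
The constants below may depend on $z_0$, but not on $\tau$.

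\subsection{Fundamental solutions with exponential bounds}
\begin{prop}\label{green}
For $\theta\in\Theta$ and $\tau=0,1,2,\dots$ there is $G_\tau\in W^{1,p'}(D)$ such that
\begin{equation}\label{fund}
\int\gamma_2\nabla G_\tau\cdot\nabla u=u(z_0),\qquad u\in C_0^\infty(D),
\end{equation}
and
\begin{align}
|\nabla G_\tau|&\le Ce^{-\tau\varphi_\theta}&&\text{for }3/2\le|z|\le6,\label{gradG}\\
|G_\tau|&\le C(1+\tau)^{-1}e^{-\tau\varphi_\theta}&&\text{in }\mathcal R.\label{sizeG}
\end{align}
The function $G_0$ can be chosen independent of $\theta$.
\end{prop}

\begin{proof}
By Corollary \ref{sup} and Theorem \ref{carleman},
\[
|u(z_0)|\le C\|e^{-\tau\varphi_\theta}P_{\gamma_2}(u,v)\|_{L^p(D)},\qquad u,v\in C_0^\infty(D).
\]
The Hahn--Banach theorem gives a vector field $H$ with $\|e^{\tau\varphi_\theta}H\|_{L^{p'}(D)}\le C$ and
\[
u(z_0)=\int H\cdot(\nabla v-\gamma_2\nabla^\perp u).
\]
Taking $u=0$ we see that $H$ is divergence free, so $H=-\nabla^\perp G_\tau$ with $G_\tau\in W^{1,p'}(D)$. Taking $v=0$ we get (\ref{fund}). For $\tau=0$ the construction does not involve $\theta$.

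In $1<|z|<7$ the function $G_\tau$ is harmonic. There $e^{\tau\theta(z-z_0)}\partial G_\tau$ and $e^{\tau\theta(z-z_0)}\partial\overline{G_\tau}$ are holomorphic and uniformly bounded in $L^{p'}$. The mean value property gives (\ref{gradG}).

Each $z\in\mathcal R$ can be joined to $6\overline\theta$ by a polygonal path in $\{3/2\le|z|\le6\}$ along which $d\varphi_\theta/ds\ge1/4$. For instance, if $\theta=1$ and $\Im z\ge0$, move in the direction $1+2i$ up to the height $3$, then horizontally to $5+3i$, and then straight to $6$. The other cases follow by reflection and rotation. Integrating (\ref{gradG}) along this path, we get
\[
|G_\tau(z)-G_\tau(6\overline\theta)|\le C(1+\tau)^{-1}e^{-\tau\varphi_\theta(z)}.
\]
For $\tau\ge1$ we subtract the constant $G_\tau(6\overline\theta)$ from $G_\tau$ and obtain (\ref{sizeG}). For $\tau=0$ it holds without this.
\end{proof}

\subsection{Transfer of the singularity}
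\begin{prop}\label{transfer}
Assume {\rm(T)}. There is a $\gamma_1$-solution $K$ in $D_3\setminus\{z_0\}$ such that $K=G_0$ in $\mathcal R$ and
\begin{equation}\label{log}
|K(z)|\le C\ln\frac1{|z-z_0|}\qquad\text{for $z$ near $z_0$.}
\end{equation}
\end{prop}

\begin{proof}
Fix $\theta\in\Theta$. By (\ref{fund}) and (\ref{meyers}), $h_\tau=G_\tau-G_{\tau+1}$ is a $\gamma_2$-solution in all of $D$. Let $\widetilde h_\tau$ be the $\gamma_1$-solution given by (T), and let $\widetilde v_\tau$ be its conjugate which vanishes at $6\overline\theta$.

For $|z|>1$ we have $\widetilde h_\tau=h_\tau$ and $|\nabla\widetilde v_\tau|=|\nabla h_\tau|$. We use (\ref{sizeG}) for $\widetilde h_\tau$, and for $\widetilde v_\tau$ we integrate (\ref{gradG}) along the same paths as before. Then $U_\tau=(\widetilde h_\tau,\widetilde v_\tau)$ satisfies
\[
|U_\tau|\le C(1+\tau)^{-1}e^{-\tau\varphi_\theta}\qquad\text{in }\mathcal R.
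\]
Let $\chi\in C_0^\infty(D_3)$ equal $1$ near $\overline{D_2}$. We apply Theorem \ref{carleman} for $\gamma_1$ and $k=-\tau\theta$ to $\chi U_\tau$. By (\ref{comm}) and the last estimate,
\begin{equation}\label{inside}
\|w^Ne^{\tau\varphi_\theta}U_\tau\|_{L^2(D_3)}\le C(1+\tau)^{-1}.
\end{equation}
Corollary \ref{sup} then gives, in a fixed neighborhood of $z_0$,
\begin{equation}\label{near}
|\widetilde h_\tau|\le C(1+\tau)^{-1}e^{-\tau\varphi_\theta}.
\end{equation}

Let $O_\theta=\{z\in D_3;\ \varphi_\theta(z)>0\}$. By (\ref{inside}), $U_\tau$ decays exponentially in $L^2$ on compact subsets of $O_\theta$ which contain no vertex. Every point of $O_\theta$ is the center of a small closed annulus of this kind. So by (\ref{hole}) the series
\[
K_\theta=\sum_{\tau=0}^\infty\widetilde h_\tau
\]
converges in $H^1_{\rm loc}(O_\theta)$ to a $\gamma_1$-solution. In $O_\theta\cap\mathcal R$ it telescopes, and (\ref{sizeG}) shows that $K_\theta=G_0$ there.

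For distinct $\theta,\theta'\in\Theta$, the set $O_\theta\cap O_{\theta'}$ is the intersection of $D_3$ with a sector of opening $\pi/3$ at $z_0$. It is connected and meets $\mathcal R$. Hence $K_\theta=K_{\theta'}$ on it by Corollary \ref{ucp}.

For every $z\ne z_0$ there is $\theta\in\Theta$ with $\varphi_\theta(z)\ge|z-z_0|/2$. So the three functions $K_\theta$ define a solution $K$ in $D_3\setminus\{z_0\}$. Near $z_0$, (\ref{near}) gives
\[
|K(z)|\le C\sum_{\tau\ge0}(1+\tau)^{-1}e^{-\tau|z-z_0|/2},
\]
which implies (\ref{log}).
\end{proof}

\subsection{Equality of the solutions}
\begin{prop}\label{equal}
Assume {\rm(T)}. Let $u_j$ be a $\gamma_j$-solution in $D$ for $j=1,2$. If $u_1=u_2$ for $|z|>1$, then $u_1=u_2$ in $D$.
\end{prop}

\begin{proof}
By continuity it suffices to show that $u_1(z_0)=u_2(z_0)$ for $z_0\in D_1\setminus\Gamma$. After subtracting the same constant from both functions, we may assume that $u_1(z_0)=0$. For $\chi\in C_0^\infty(D_3)$ equal to $1$ near $z_0$, put
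\[
I=\int\gamma_1\nabla\chi\cdot(u_1\nabla K-K\nabla u_1).
\]
This number does not depend on $\chi$. Indeed, if $\xi$ is the difference of two such functions, the difference of the integrals is
\[
\int\gamma_1\big(\nabla K\cdot\nabla(\xi u_1)-\nabla u_1\cdot\nabla(\xi K)\big)=0.
\]

First let $\chi=1$ near $\overline{D_2}$. On the support of $\nabla\chi$ we may replace $\gamma_1,u_1,K$ by $\gamma_2,u_2,G_0$. Since $u_2\in W^{1,p}_{\rm loc}$ and $G_0\in W^{1,p'}$, we get from (\ref{fund}) and the equation for $u_2$ that
\[
I=\int\gamma_2\big(\nabla G_0\cdot\nabla(\chi u_2)-\nabla u_2\cdot\nabla(\chi G_0)\big)=u_2(z_0).
\]

Next let $\nabla\chi=\mathcal O(1/\rho)$ be supported in $Q=z_0+Q_\rho$, with $\rho$ small. By (\ref{log}) and Caccioppoli's inequality,
\[
\sup_Q|K|+\|\nabla K\|_{L^2(Q)}\le C\ln(1/\rho).
\]
Since $u_1\in W^{1,p}_{\rm loc}$ and $u_1(z_0)=0$,
\[
\sup_Q|u_1|+\|\nabla u_1\|_{L^2(Q)}\le C\rho^{1-2/p}.
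\]
As $\|\nabla\chi\|_{L^2}\le C$, we find $|I|\le C\rho^{1-2/p}\ln(1/\rho)$. Letting $\rho\to0$ gives $u_2(z_0)=0$.
\end{proof}

We finish by applying this also to the conjugates. The functions $1/\gamma_j$ are piecewise regular, and by (\ref{P}) the $1/\gamma_j$-solutions in $D$ are exactly the conjugates of the $\gamma_j$-solutions. If $u_1=u_2$ in the connected set $\{1<|z|<7\}$, then their conjugates can be normalized to agree there. Hence the pair $1/\gamma_1,1/\gamma_2$ has the property (T) as well.

Let $u_2$ be a non-constant $\gamma_2$-solution in $D$, for instance the one with boundary value $x$. Let $u_1$ be given by (T), and let $v_1,v_2$ be conjugates which agree for $|z|>1$. Proposition \ref{equal} gives $u_1=u_2$, and the same proposition for $1/\gamma_1,1/\gamma_2$ gives $v_1=v_2$. Therefore
\[
(\gamma_1-\gamma_2)\nabla^\perp u_2=\nabla v_1-\nabla v_2=0.
\]
If $\gamma_1\ne\gamma_2$ at some point outside $\Gamma$, then by continuity $\nabla u_2=0$ in a disk. This contradicts Corollary \ref{ucp}, and Theorem \ref{main} follows.

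\section{Conclusion}\label{secC}

We have shown that boundary measurements determine a piecewise regular complex conductivity in the plane, including the location of its jumps. Along a $C^1$ arc the operators $A$ and $B$ are contractions for all $k$. At corners and junctions, extending the exponential from the arcs reduces the problem for large $|k|$ to scalar jump conditions. The resulting estimate allows us to transfer fundamental solutions from one conductivity to the other.

The argument does not cover cusps or general Lipschitz interfaces, where the Cauchy integral need not have norm close to $1$ in small disks. It also gives no explicit constants, because Proposition \ref{annulus} is proved by compactness. A quantitative version of that proposition would be a first step towards a stability estimate and a reconstruction procedure.

\end{document}
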